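\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Minimizing Online Maximum Stretch:\\ Tight Bounds via Lazy Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study preemptive online scheduling on a single machine with the objective of minimizing the maximum stretch, that is, the largest quotient of the flow time and the processing time of a job. The competitive ratio depends on the ratio $\Delta$ between the largest and the smallest processing time. An upper bound of $O(\sqrt{\Delta})$ has been known since 1998, while the best lower bound has been $\Omega(\Delta^{\sqrt{2}-1})$.

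We close this gap by improving both bounds. If $\Delta$ is given in advance, the optimal deterministic competitive ratio is $\Theta(\sqrt{\Delta/\log\Delta})$. More precisely, it is $\Theta(\Delta^{(k-1)/(2k-1)}/\sqrt{k})$ for instances with at most $k+1$ different processing times and $k\le\ln\Delta$. Randomized algorithms cannot do better than $\Omega(\sqrt{\Delta}/\log\Delta)$.

If $\Delta$ is not given in advance, the problem is much harder. We present a deterministic algorithm with competitive ratio $O(\Delta/\log\Delta)$ and show that no deterministic algorithm achieves $o(\Delta/\log\Delta)$. All results also hold for the maximum weighted flow time, where $\Delta$ is the ratio between the largest and the smallest weight.
\end{abstract}

\section{Introduction}

This paper addresses the following online problem on a single machine with preemption. Jobs arrive over time, and job $J_j$ reveals its processing time $p_j$ at its release date $r_j$. If it completes at time $C_j$, then its \emph{stretch} $(C_j-r_j)/p_j$ is the factor by which it has been slowed down. The goal is to minimize the largest stretch of any job. We also treat the maximum weighted flow time $\max_j w_j\cdot(C_j-r_j)$, which contains the maximum stretch as the special case $w_j=1/p_j$.

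Bender, Chakrabarti, and Muthukrishnan~\cite{BCM98} introduced the problem in 1998. With $\Delta=\max_j p_j/\min_j p_j$, they proved a lower bound of $\Omega(\Delta^{1/3})$ and gave an $O(\sqrt{\Delta})$-competitive algorithm. Legrand, Su, and Vivien~\cite{LSV08} raised the lower bound to $\frac12\Delta^{\sqrt2-1}$. To our knowledge, neither bound has been improved since, and the correct exponent has remained open.

It turns out that two versions of the problem must be kept apart. With a \emph{known range}, the algorithm receives an upper bound $\Delta$ in advance, and its guarantee refers to this bound. With an \emph{unknown range}, it receives no such information, and its guarantee refers to the value $\Delta$ of the instance at hand.

As usual, an online algorithm is $c$-competitive if $\ALG(\J)\le c\cdot\OPT(\J)$ holds for every admissible job sequence $\J$, where $\ALG(\J)$ is its objective value and $\OPT(\J)$ is the offline optimum. For a randomized algorithm, we take the expectation of $\ALG(\J)$ and assume an oblivious adversary.

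\subsection{Our Contribution}

We determine the deterministic competitive ratio of both versions up to constant factors. The upper bounds hold for arbitrary weights with $\Delta=\max_j w_j/\min_j w_j$. The lower bounds already hold for the maximum stretch.
\begin{itemize}
\item For a known range $\Delta\ge 55$, the optimal deterministic competitive ratio lies between
\[
\frac18\cdot\sqrt{\frac{\Delta}{\ln\Delta}}\qquad\text{and}\qquad 4\cdot\sqrt{\frac{\Delta}{\ln\Delta}}.
\]
\item For a known range and at most $k+1$ different weights with $1\le k\le\ln\Delta$, it lies between $\frac14$ and $11$ times
\[
\frac{1}{\sqrt{k}}\cdot\Delta^{\frac{k-1}{2k-1}}.
\]
Hence the bound $\Omega(\Delta^{1/3})$ is tight for three processing times, and the exponent tends to $\frac12$ as their number grows.
\item For a known range, every randomized algorithm has competitive ratio $\Omega(\sqrt{\Delta}/\log\Delta)$. This determines the exponent for randomized algorithms, but it leaves a gap of $O(\sqrt{\log\Delta})$.
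\item For an unknown range, we give a deterministic algorithm with competitive ratio
\[
4\cdot\frac{\Delta-1}{\ln\Delta}.
\]
Every deterministic algorithm has a ratio above $\Delta/(6\log_2\Delta)$ for arbitrarily large $\Delta$.
\end{itemize}

Our approach has parallels with the work of Schwiegelshohn and Schwiegelshohn~\cite{SS19} on utilization with commitment. Their preemptive algorithm is lazy: it may reject a job that it could schedule. It decides by means of a non-decreasing threshold, which it raises so that an aggregated volume function stays below a given profile. Their worst case is a geometric sequence of job blocks, and on $k$ machines it produces a term of the form $k\cdot(y^{1/k}-1)$. We use a similar mechanism for priorities instead of admission. A threshold driven by the pending volume decides how long a job with a small weight must wait before it may overtake jobs with larger weights. The same term then governs our upper bound, with the number of weight classes in the role of the number of machines.

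\subsection{Related Work}

The algorithm of Bender et al.~\cite{BCM98} computes the optimal maximum stretch of the jobs released so far, inflates it by a factor of order $\sqrt\Delta$, derives deadlines that are proportional to the processing times, and applies the earliest deadline first rule. We also use deadlines of this form, but we obtain the factor of proportionality from the state of the online schedule and never solve an offline problem. Bender, Muthukrishnan, and Rajaraman~\cite{BMR02} gave a simpler $O(\sqrt\Delta)$-competitive algorithm that splits the jobs into two classes. Both algorithms use $\Delta$ as a parameter. The first-in-first-out rule needs no parameter and is $\Delta$-competitive~\cite{LSV08}.

The lower bounds in~\cite{BCM98,LSV08} use three processing times. They keep the machine fully loaded by streams of identical jobs, a device that we adopt. Chekuri, Im, and Moseley~\cite{CIM12} proved a lower bound of $\Omega(\Delta^{0.4})$ for the maximum delay factor, a close relative of the maximum weighted flow time. The arguments in~\cite{CIM12,LSV08} apply the guarantee of the algorithm to a prefix of the instance that has a smaller value of $\Delta$. In our terminology, they concern an unknown range, so they do not conflict with our bound $O(\Delta^{1/3})$ for three processing times.

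With speed $1+\varepsilon$, the competitive ratio no longer depends on $\Delta$~\cite{CIM12}; see Anand et al.~\cite{ABFGK17} for related and unrelated machines. Without preemption, the competitive ratio for the maximum stretch is linear in $\Delta$~\cite{DSST16}. Sum objectives behave differently. The shortest remaining processing time rule is $2$-competitive for the total stretch~\cite{MRSG04}, whereas Lindermayr~\cite{Lin26} recently ruled out a constant ratio for the total weighted flow time even for randomized algorithms.

\section{Notations and Basic Properties}

A job sequence $\J$ consists of finitely many jobs $J_j$ with release dates $r_j\ge0$, processing times $p_j>0$, and weights $w_j>0$. All parameters of a job become known at its release date. We call $a_j=1/w_j$ the \emph{tolerance} of $J_j$, so the objective is $\max_j (C_j-r_j)/a_j$, and the maximum stretch is the case $a_j=p_j$. The smallest tolerance in $\J$ is $a_{\min}$. We assume $\Delta>1$ and $a_j\le\Delta\cdot a_{\min}$ for all jobs. In the three field notation~\cite{GLLR79} with flow times $F_j=C_j-r_j$, the problem is $1|\mathrm{online},r_j,\mathrm{pmtn}|\max w_jF_j$. An additional constraint $\Delta$ indicates a known range.

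Job $J_j$ is \emph{pending} at time $t$ if $r_j\le t<C_j$. Following~\cite{SS19}, the suffix $|_t$ denotes the value of a variable at time $t$, after all updates at that time. In particular, $p_j|_t$ is the remaining processing time of $J_j$. The \emph{volume function}
\[
V(b)|_t:=\sum_{J_j\text{ pending at }t,\ a_j\le b}p_j|_t
\]
aggregates the pending work with tolerance at most $b$.

We write $S=\OPT(\J)$. An optimal schedule executes each job $J_j$ within $[r_j,r_j+S\cdot a_j)$. Therefore, we have
\begin{equation}\label{eq:demand}
\sum_{J_j:\ r_j\ge e,\ r_j+S\cdot a_j\le H}p_j\ \le\ H-e\qquad\text{for all }e\le H.
\end{equation}
This is the necessary part of the classical feasibility condition for deadlines, see Horn~\cite{Hor74}. Our upper bounds use no other property of the optimal schedule.

\section{Online Scheduling with a Known Range}\label{sec:known}

Let $\J$ contain at most $k+1$ different tolerances, where $k=\infty$ means that there is no restriction. Our algorithm has a parameter $\kappa\ge1$. Let $u|_t$ be the largest tolerance released up to time $t$ divided by $\Delta$. This value is non-decreasing in $t$, and $u|_t\le a_{\min}$ holds. We define the \emph{profile}
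\begin{equation}\label{eq:profile}
h(b)|_t:=u|_t+\frac{b-u|_t}{\kappa}.
\end{equation}
It is increasing in $b$ and non-decreasing in $t$, and it satisfies
\begin{equation}\label{eq:hbounds}
h(b)|_t\le b\le\kappa\cdot h(b)|_t\qquad\text{for }b\ge a_{\min}.
\end{equation}
The analysis uses the functions $\varphi_k(z):=k\cdot(z^{1/k}-1)$ and $\varphi_\infty(z):=\ln z$ together with the constants
\begin{equation}\label{eq:lambda}
y:=1+\frac{\Delta-1}{\kappa}\qquad\text{and}\qquad\lambda:=\frac{y-1}{\varphi_k(y)}\ \ge\ 1.
\end{equation}
Our first lemma shows that geometric sequences are the worst case for the profile.

\begin{lemma}\label{lem:geometric}
Let $h=h|_t$, and let $b_0<b_1<\dots<b_n$ be tolerances of jobs in $\J$ with $b_n\le\Delta\cdot u|_t$. Then
\[
\sum_{i=0}^{n-1}\frac{b_{i+1}-b_i}{h(b_i)}\ \ge\ \frac{b_n-b_0}{\lambda\cdot h(b_0)}.
\]
\end{lemma}

\begin{proof}
Set $z_i=h(b_{i+1})/h(b_i)$ and $z=\prod_i z_i=h(b_n)/h(b_0)$. All $b_i$ lie in $[u|_t,\Delta\cdot u|_t]$, so $1\le z\le y$. By Eq.~\eqref{eq:profile}, the sum equals $\kappa\cdot\sum_i(z_i-1)$.

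If $k$ is finite, then $n\le k$. We append $k-n$ factors equal to $1$, and the inequality of arithmetic and geometric means yields $\sum_i(z_i-1)\ge\varphi_k(z)$. For $k=\infty$, the same bound follows from $z_i-1\ge\ln z_i$. Since $\varphi_k$ is concave with $\varphi_k(1)=0$, we have $\varphi_k(z)\ge(z-1)/\lambda$. Finally, $\kappa\cdot(z-1)=(b_n-b_0)/h(b_0)$.
\end{proof}

Algorithm~\ref{alg:lazy} \emph{Lazy Deadlines} maintains a non-decreasing threshold $\sigma$. The current \emph{deadline} of job $J_j$ is $r_j+\sigma\cdot a_j$, so raising $\sigma$ postpones all deadlines, and it postpones those of tolerant jobs most. An \emph{event} is a time at which a job is released, a job completes, or a pending job reaches its current deadline. In the last case, we double the threshold (Lines 3 to 5). After a release, we raise the threshold until the volume function lies below $\sigma$ times the profile (Lines 6 to 9). Between events, we execute a job with the earliest deadline (Line 10).

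\begin{algorithm}[ht]
\caption{Lazy Deadlines}\label{alg:lazy}
\begin{algorithmic}[1]
\STATE $\sigma=0$
\FOR{each event time $t$}
\IF{a job $J_j$ with $r_j<t$ is pending and $r_j+\sigma\cdot a_j=t$}
\STATE $\sigma=2\sigma$
\ENDIF
\IF{jobs are released at time $t$}
\STATE update $u$ and the profile $h$
\STATE $\sigma=\max\bigl\{\sigma,\ \max\{V(a_j)|_t/h(a_j)|_t: r_j\le t\}\bigr\}$
\ENDIF
\STATE until the next event, execute a pending job with minimal $r_j+\sigma\cdot a_j$, if there is one
\ENDFOR
\end{algorithmic}
\end{algorithm}

The algorithm is lazy in the following sense. If the pending jobs with tolerance at most $b$ have volume $X$, then $\sigma\ge X/h(b)$. A job with tolerance $b'>b$ can overtake them only if it is older by at least $X\cdot(b'-b)/h(b)$. Thus it takes a long time to shift a large backlog from tolerant jobs to intolerant ones. A schedule that keeps this backlog with the tolerant jobs for the whole time has a large objective value itself.

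We call the half-open interval between two consecutive events a \emph{slot}. The time before the first release is an additional idle slot. Within a slot, the threshold, the set of pending jobs, and the executed job do not change.

\begin{lemma}\label{lem:invariant}
Algorithm~\ref{alg:lazy} has finitely many events and completes all jobs. In a slot with threshold $\sigma$ that ends at time $e$, every pending job satisfies $r_j+\sigma\cdot a_j\ge e$. Throughout this slot, we have
\begin{equation}\label{eq:invariant}
V(b)\le\sigma\cdot h(b)|_t\qquad\text{for all }b\ge a_{\min}\text{ and all }t\ge e.
\end{equation}
\end{lemma}

\begin{proof}
The machine is never idle while a job is pending, so no job is pending after time $T=\max_j r_j+\sum_j p_j$. The threshold is positive after the first release, and Line 4 is only executed if $\sigma\le T/a_{\min}$. Hence there are finitely many events.

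After the updates at an event, all pending jobs have deadlines in the future, and the slot ends no later than the first of these deadlines. Line 8 establishes $V(b)\le\sigma\cdot h(b)$ for all $b\ge a_{\min}$, because $h$ is increasing and $V$ only jumps at tolerances of released jobs. Until the next release, $V(b)$ does not increase. Neither $\sigma$ nor $h(b)$ ever decreases.
\end{proof}

The next lemma is the core of the analysis. It considers a situation in which the algorithm is behind an optimal schedule by a volume $X$, and it traces this volume backward in time through jobs of increasing tolerance.

\begin{lemma}\label{lem:chain}
Let $\rho\le t$ be event times, let $h=h|_t$, and let $b$ be the tolerance of a job released by time $t$. Let $H\ge\rho$ and $X>0$ satisfy $R:=X+H-t\ge0$. Call job $J_j$ \emph{due} if $r_j+S\cdot a_j\le H$. Assume the following conditions.
\begin{enumerate}
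\item[\textup{(C1)}] In every slot within $[\rho,t)$, some job with $a_j\le b$ and $r_j\le\rho$ is pending.
\item[\textup{(C2)}] Every job with $a_j\le b$ that is executed before time $t$ is due. The due jobs with $a_j\le b$ that are pending at time $t$ have a total remaining processing time of at least $R$.
\item[\textup{(C3)}] Every slot that ends in $(H,t]$ has a threshold of at least $X/h(a_{\min})$.
\end{enumerate}
Then there are tolerances $b=b_0<b_1<\dots<b_n$ with $n\ge1$ of jobs released by time $t$ such that
\begin{equation}\label{eq:chain}
H-\rho+X\cdot\sum_{i=0}^{n-1}\frac{b_{i+1}-b_i}{h(b_i)}\ <\ S\cdot b_n.
\end{equation}
\end{lemma}

\begin{proof}
Among the slots that end at or before time $t$, let $Z^*$ be the last one in which the machine is idle or executes a job that is not due. Let $e^*$ be its end. In $[e^*,t)$, the machine continuously executes due jobs.

We first bound the volume that is carried into a part of this interval. Let $Z$ be a slot whose end $e$ satisfies $e^*\le e\le\min\{t,H\}$. Let $b'\ge b$ be an upper bound on the tolerances of all jobs executed in $[e,t)$. The work executed in $[e,t)$ and the remaining work from (C2) amount to at least $t-e+R=X+H-e$. All of it belongs to due jobs with tolerance at most $b'$. By Eq.~\eqref{eq:demand}, at most $H-e$ of it belongs to jobs released at time $e$ or later. The rest belongs to jobs that are pending in $Z$. Therefore,
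\begin{equation}\label{eq:carry}
V(b')\ge X\qquad\text{throughout }Z.
\end{equation}

If $Z^*$ were idle, then (C1) would give $e^*\le\rho\le H$, and Eq.~\eqref{eq:carry} would show that a job is pending in $Z^*$. Hence the machine executes in $Z^*$ a job $J^*$ that is not due. Let $r^*$ be its release date and $a^*$ its tolerance. By (C2), we have $a^*>b$.

Next we construct the sequence, starting with $t_0=t$, $b_0=b$, and $\rho_0=\rho$. Step $i\ge0$ assumes $b_i<a^*$, $e^*\le t_i$, $\rho_i\le\rho$, and the following two properties.
\begin{enumerate}
\item[(P1)] All jobs executed in $[t_i,t)$ have tolerance at most $b_i$.
\item[(P2)] $\rho_i$ is an event time, and in every slot within $[\rho_i,t_i)$, some job with $a_j\le b_i$ and $r_j\le\rho_i$ is pending.
\end{enumerate}
All assumptions hold for $i=0$. Let $Z_i$ be the last slot that ends at or before $t_i$ and in which a job with tolerance larger than $b_i$ is executed. We denote this job by $J_\ell$, the end of $Z_i$ by $t_{i+1}$, and the threshold in $Z_i$ by $\sigma_i$. Since $Z^*$ is a candidate, $Z_i$ exists and $t_{i+1}\ge e^*$ holds. All jobs executed in $[t_{i+1},t)$ have tolerance at most $b_i$.

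If $t_{i+1}\le H$, then Eq.~\eqref{eq:carry} with $b'=b_i$ and Eq.~\eqref{eq:invariant} yield
\begin{equation}\label{eq:sigmai}
\sigma_i\ge\frac{X}{h(b_i)}.
\end{equation}
If $t_{i+1}>H$, then the same bound follows from (C3).

Moreover, some job with $a_j\le b_i$ and $r_j\le\rho_i$ is pending in $Z_i$. If $Z_i$ lies within $[\rho_i,t_i)$, this is (P2). Otherwise, we have $t_{i+1}\le\rho_i\le H$, and Eq.~\eqref{eq:carry} provides such a job. Line 10 prefers $J_\ell$ to this job, so
\begin{equation}\label{eq:edf}
r_\ell+\sigma_i\cdot a_\ell\ \le\ \rho_i+\sigma_i\cdot b_i.
\end{equation}

If $a_\ell<a^*$, we set $b_{i+1}=a_\ell$ and $\rho_{i+1}=r_\ell$. Then $\rho_{i+1}\le\rho_i$ by Eq.~\eqref{eq:edf}. Property (P1) holds for $i+1$, and so does (P2) because $J_\ell$ is pending throughout $[r_\ell,t_{i+1})$. We continue with step $i+1$.

If $a_\ell\ge a^*$, we set $n=i+1$, $b_n=a^*$, and $\rho_n=r^*$, and we stop. In this case, we claim
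\begin{equation}\label{eq:last}
r^*+\sigma_i\cdot a^*\ \le\ r_\ell+\sigma_i\cdot a_\ell.
\end{equation}
This is trivial for $J_\ell=J^*$. Otherwise, $J_\ell$ is executed after $e^*$ and is due. Then $r_\ell+S\cdot a_\ell\le H<r^*+S\cdot a^*$ and $a_\ell\ge a^*$ imply $r_\ell<r^*$. Hence $J_\ell$ is pending in $Z^*$, and Line 10 gives $r^*-r_\ell\le\sigma^*\cdot(a_\ell-a^*)$ for the threshold $\sigma^*$ in $Z^*$. Eq.~\eqref{eq:last} follows from $\sigma^*\le\sigma_i$.

The construction stops because the tolerances $b_i$ strictly increase. By Eq.~\eqref{eq:sigmai} to \eqref{eq:last}, every step satisfies
\[
\rho_i-\rho_{i+1}\ \ge\ \sigma_i\cdot(b_{i+1}-b_i)\ \ge\ X\cdot\frac{b_{i+1}-b_i}{h(b_i)}.
\]
The left hand sides sum to $\rho-r^*$. Since $J^*$ is not due, we have $H-r^*<S\cdot a^*=S\cdot b_n$, and Eq.~\eqref{eq:chain} follows.
\end{proof}

Only Line 4 and Line 8 increase the threshold. We apply Lemma~\ref{lem:chain} to each of them.

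\begin{lemma}\label{lem:volume}
If Line 8 increases the threshold, then its new value is at most $(\kappa+\lambda)\cdot S$.
\end{lemma}

\begin{proof}
Let $t$ be a release date, let $h=h|_t$, and let $b$ be the tolerance of a job released by time $t$. Set $X=V(b)|_t-S\cdot b$. Since $b\le\kappa\cdot h(b)$ by Eq.~\eqref{eq:hbounds}, it suffices to show $X\le\lambda\cdot S\cdot h(b)$. We may assume $X>0$.

We apply Lemma~\ref{lem:chain} with $\rho=t$ and $H=t+S\cdot b$, so that $R=V(b)|_t$. Conditions (C1) and (C3) are vacuous. Condition (C2) holds because every job with $r_j\le t$ and $a_j\le b$ is due. Eq.~\eqref{eq:chain} and Lemma~\ref{lem:geometric} give
\[
S\cdot b+X\cdot\frac{b_n-b}{\lambda\cdot h(b)}\ <\ S\cdot b_n,
\]
and the claim follows from $b_n>b$.
\end{proof}

\begin{lemma}\label{lem:doubling}
After an execution of Line 4, the threshold is at most $4\lambda\cdot S$.
\end{lemma}

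\begin{proof}
Let $t$ be the time of this execution, let $\sigma$ be the threshold before the doubling, and let $J_0$ be a pending job with $t=r_0+\sigma\cdot a_0$. We must show $\sigma\le2\lambda\cdot S$. As $\lambda\ge1$, we may assume $\sigma\ge2S$. With $h=h|_t$, we apply Lemma~\ref{lem:chain} to
\[
\rho=r_0,\qquad b=a_0,\qquad X=\frac{\sigma}{2}\cdot h(a_{\min}),\qquad H=t-X.
\]
Then $R=0$, and $h(a_{\min})\le a_{\min}\le a_0$ yields $H-\rho\ge\sigma\cdot a_0/2$. Job $J_0$ establishes (C1).

For (C2), let $J_j$ be a job with $a_j\le a_0$ that is executed before time $t$. If it is executed before $r_0$, then $r_j<r_0$. Otherwise, it is executed while $J_0$ is pending, and Line 10 gives $r_j\le r_0+\sigma'\cdot(a_0-a_j)$ for some threshold $\sigma'\le\sigma$. In both cases, $r_j+\sigma\cdot a_j\le t$ holds. Consequently, $r_j+S\cdot a_j\le t-\sigma\cdot a_{\min}/2\le H$, and $J_j$ is due.

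For (C3), consider a slot with threshold $\sigma'$ that ends at time $e\in(H,t]$. Job $J_0$ is pending in this slot, so Lemma~\ref{lem:invariant} gives $\sigma'\cdot a_0\ge e-r_0>\sigma\cdot a_0/2$. Hence $\sigma'>\sigma/2=X/h(a_{\min})$.

Now Eq.~\eqref{eq:chain} with $b_0=a_0$ yields
\begin{align*}
S\cdot b_n&>\frac{\sigma}{2}\cdot\left(b_0+h(a_{\min})\cdot\sum_{i=0}^{n-1}\frac{b_{i+1}-b_i}{h(b_i)}\right)\\
&=\frac{\sigma}{2}\cdot\left(a_{\min}+h(a_{\min})\cdot\left(\frac{b_0-a_{\min}}{h(a_{\min})}+\sum_{i=0}^{n-1}\frac{b_{i+1}-b_i}{h(b_i)}\right)\right)\\
&\ge\frac{\sigma}{2}\cdot\left(a_{\min}+\frac{b_n-a_{\min}}{\lambda}\right)\ \ge\ \frac{\sigma\cdot b_n}{2\lambda}.
\end{align*}
The third line uses Lemma~\ref{lem:geometric}, where we prepend $a_{\min}$ to the sequence if $a_{\min}<b_0$.
\end{proof}

\begin{theorem}\label{thm:upper}
For the $1|\Delta,\mathrm{online},r_j,\mathrm{pmtn}|\max w_jF_j$ problem with at most $k+1$ different weights, Algorithm~\ref{alg:lazy} with parameter $\kappa\ge1$ has a competitive ratio of at most $\max\{\kappa+\lambda,\,4\lambda\}$, where $\lambda$ is given by Eq.~\eqref{eq:lambda}.
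\end{theorem}

\begin{proof}
Lemma~\ref{lem:invariant}, applied to the slot in which $J_j$ completes, shows that $(C_j-r_j)/a_j$ is at most the final value of the threshold. By Lemmas~\ref{lem:volume} and~\ref{lem:doubling}, this value is at most $\max\{\kappa+\lambda,4\lambda\}\cdot S$.
\end{proof}

Since $\lambda$ decreases as $\kappa$ grows, we balance the two quantities.

\begin{corollary}\label{cor:upper}
For $\Delta\ge55$, the $1|\Delta,\mathrm{online},r_j,\mathrm{pmtn}|\max w_jF_j$ problem has a deterministic online algorithm with competitive ratio at most $4\cdot\sqrt{\Delta/\ln\Delta}$. For at most $k+1$ different weights and $1\le k\le\ln\Delta$, it has a deterministic online algorithm with competitive ratio at most
\[
\frac{11}{\sqrt{k}}\cdot\Delta^{\frac{k-1}{2k-1}}.
\]
\end{corollary}

\begin{proof}
Set $y_0=\Delta/\kappa$ and note that $y-1\le y_0\le y$.

For the first claim, we use $k=\infty$ and $\kappa=2\sqrt{\Delta/\ln\Delta}$. As $\ln\Delta\ge4$, we have $y_0=\frac12\sqrt{\Delta\ln\Delta}\ge\sqrt\Delta$. Hence $\lambda\le y_0/\ln y_0\le\sqrt{\Delta/\ln\Delta}$.

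For the second claim, we use $\kappa=\Delta^{(k-1)/(2k-1)}/\sqrt{k}$. This value is $1$ for $k=1$, and it is at least $\mathrm{e}^{k/3}/\sqrt{k}\ge1$ for $k\ge2$. We have $y_0=\sqrt{k}\cdot\Delta^{k/(2k-1)}$ and thus $y_0^{1/k}\ge\mathrm{e}^{1/2}$. This gives $\varphi_k(y)\ge0.39\cdot k\cdot y_0^{1/k}$ and
\[
\lambda\ \le\ \frac{y_0^{(k-1)/k}}{0.39\cdot k}\ \le\ \frac{\kappa}{0.39}.
\]
In both cases, Theorem~\ref{thm:upper} yields the stated bound.
\end{proof}

\subsection*{Lower Bounds}

All lower bounds are for the maximum stretch and use the same type of job sequence. The adversary creates a backlog $B$ and then keeps the machine fully loaded with blocks of smaller and smaller jobs. Since the sequence may end after any block, a competitive algorithm must pass the backlog on from each block to the next. An offline schedule can leave it with the first job.

Let $x_0\ge B\ge x_1\ge\dots\ge x_n>0$. For $1\le i\le n$, let the \emph{length} $L_i$ be a positive integer multiple of $x_i$. Set $T_0=x_0-B$ and $T_i=T_{i-1}+L_i$. Block $0$ is a single job with processing time $x_0$ and release date $0$. Block $i\ge1$ consists of jobs with processing time $x_i$ and release dates $T_{i-1},T_{i-1}+x_i,\dots,T_i-x_i$. The sequence $\J_i$ comprises blocks $0$ to $i$, and its total processing time is $T_i+B$.

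We say that an online algorithm \emph{holds block $i-1$} if some job of this block is not completed by time $T_i$. The sequences $\J_i$ and $\J_n$ have the same releases before $T_i$, so it does not matter which of them the algorithm is facing.

\begin{lemma}\label{lem:blocks}
For $1\le i\le n$, we have
\begin{equation}\label{eq:optblocks}
\OPT(\J_i)\ \le\ \min\left\{\frac{2B}{x_i},\ \frac{T_i+B}{x_0}\right\}.
\end{equation}
If an algorithm holds block $i-1$, then $\ALG(\J_i)>L_i/x_{i-1}$. If it holds none of the blocks $0$ to $n-1$, then $\ALG(\J_n)\ge B/x_n$.
\end{lemma}

\begin{proof}
In first-in-first-out order, the job of block $0$ has stretch $1$, and every other job starts exactly $B$ after its release date. The maximum stretch is then $1+B/x_i\le2B/x_i$. Alternatively, we execute the job of block $0$ in $[0,T_0)$ and $[T_i,T_i+B)$ and all other jobs immediately upon release. This proves Eq.~\eqref{eq:optblocks}.

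All jobs of block $i-1$ are released by time $T_{i-1}$, which gives the second claim. Finally, some job of $\J_n$ completes at time $T_n+B$ or later. If no block is held, then this job belongs to block $n$ and has a flow time of at least $B$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\ge2$. Every deterministic online algorithm for the maximum stretch with at most $k+1$ different processing times from $[1,\Delta]$ has a competitive ratio of at least
\[
\frac{1}{4\sqrt{k}}\cdot\Delta^{\frac{k-1}{2k-1}}.
\]
\end{theorem}

\begin{proof}
Let the algorithm be $c$-competitive, where $c\ge1$. We may assume $c\le\Delta/4$, since the claim is trivial otherwise. Set $n=k$, $g=(4c)^{1/(k-1)}$, and
\[
x_i=\frac{\Delta}{g^i}\quad\text{for }0\le i\le k-1,\qquad x_k=1,\qquad B=x_1.
\]
Note that $x_{k-1}=\Delta/(4c)\ge1$. For $i<k$, let $L_i$ be the smallest multiple of $x_i$ that is at least $2c\Delta$, and let $L_k=\lceil ck\Delta\rceil$. Then
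\[
T_k+B\ \le\ \Delta+3c(k-1)\Delta+ck\Delta+1\ \le\ 4ck\Delta,
\]
so $\OPT(\J_k)\le4ck$ by Eq.~\eqref{eq:optblocks}.

For $i<k$, the first bound in Eq.~\eqref{eq:optblocks} gives $c\cdot\OPT(\J_i)\cdot x_{i-1}\le2cgB=2c\Delta\le L_i$. For $i=k$, we have $c\cdot\OPT(\J_k)\cdot x_{k-1}\le ck\Delta\le L_k$. By Lemma~\ref{lem:blocks}, the algorithm cannot hold any block, and therefore $B\le\ALG(\J_k)\le4c^2k$. It follows that
\[
\Delta=g\cdot B\ \le\ 4k\cdot c^2\cdot(4c)^{\frac{1}{k-1}}\ \le\ 16k\cdot c^{\frac{2k-1}{k-1}}.
\]
The claim follows because $\frac{k-1}{2k-1}<\frac12$.
\end{proof}

For $\Delta>\mathrm{e}$ and $k=\lceil\ln\Delta\rceil$, we have $2\le k\le2\ln\Delta$ and
\begin{equation}\label{eq:klog}
\Delta^{\frac{k-1}{2k-1}}=\sqrt\Delta\cdot\Delta^{-\frac{1}{4k-2}}\ \ge\ \mathrm{e}^{-1/3}\cdot\sqrt\Delta.
\end{equation}
Since $\mathrm{e}^{-1/3}/(4\sqrt2)>1/8$, Theorem~\ref{thm:lower} has the following consequence.

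\begin{corollary}\label{cor:lower}
For $\Delta>\mathrm{e}$, every deterministic online algorithm for the maximum stretch with processing times from $[1,\Delta]$ has a competitive ratio of at least $\frac18\cdot\sqrt{\Delta/\ln\Delta}$.
\end{corollary}

Thus both bounds of Corollary~\ref{cor:upper} are tight up to constant factors. A randomized algorithm may hold a block with a small probability. We counter this with longer blocks.

\begin{theorem}\label{thm:random}
Let $k\ge2$. Every randomized online algorithm for the maximum stretch with at most $k+1$ different processing times from $[1,\Delta]$ has a competitive ratio of at least $\Delta^{(k-1)/(2k-1)}/(24k)$. Without a restriction on the number of processing times, its competitive ratio is at least $\sqrt\Delta/(70\ln\Delta)$ for $\Delta>\mathrm{e}$.
\end{theorem}

\begin{proof}
Let the algorithm be $c$-competitive. We may assume $1\le c\le\Delta/24$. We define $x_i$ and $B$ as in the proof of Theorem~\ref{thm:lower}, but with $g=(24c)^{1/(k-1)}$. For $i<k$, let $L_i$ be the smallest multiple of $x_i$ that is at least $4ck\Delta$, and let $L_k=\lceil ck^2\Delta\rceil$. Then
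\[
T_k+B\ \le\ \Delta+5ck(k-1)\Delta+ck^2\Delta+1\ \le\ 6ck^2\Delta,
\]
so $\OPT(\J_k)\le6ck^2$.

By Lemma~\ref{lem:blocks} and Markov's inequality, the algorithm holds block $i-1$ with probability at most $c\cdot\OPT(\J_i)\cdot x_{i-1}/L_i$. This value is at most $1/(2k)$ for $i<k$ and at most $1/4$ for $i=k$. With probability at least $1/4$, no block is held. Hence $B/4\le\mathbb{E}[\ALG(\J_k)]\le6c^2k^2$ and
\[
\Delta=g\cdot B\ \le\ (24k)^2\cdot c^{\frac{2k-1}{k-1}}.
\]
This proves the first claim. The second one follows for $k=\lceil\ln\Delta\rceil$ from Eq.~\eqref{eq:klog}.
\end{proof}

\section{Online Scheduling with an Unknown Range}

Algorithm~\ref{alg:lazy} uses $\Delta$ only through the profile. For $\kappa=1$, Eq.~\eqref{eq:profile} becomes $h(b)=b$, and the algorithm needs no information about the job sequence in advance.

\begin{theorem}\label{thm:unknown}
The $1|\mathrm{online},r_j,\mathrm{pmtn}|\max w_jF_j$ problem has a deterministic online algorithm that, for every $\Delta>1$ simultaneously, has a competitive ratio of at most
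\[
4\cdot\frac{\Delta-1}{\ln\Delta}
\]
on all job sequences with $\max_j w_j/\min_j w_j\le\Delta$.
\end{theorem}

\begin{proof}
The schedule of Algorithm~\ref{alg:lazy} with $\kappa=1$ does not depend on $\Delta$. We can therefore apply Theorem~\ref{thm:upper} with $k=\infty$ and any valid value of $\Delta$. Here $y=\Delta$ and $\lambda=(\Delta-1)/\ln\Delta\ge1$, so the ratio is at most $4\lambda$.
\end{proof}

\subsection*{Lower Bounds}

Theorem~\ref{thm:unknown} improves on the first-in-first-out rule only by a logarithmic factor. We show that no deterministic algorithm can gain more. With an unknown range, an algorithm must meet a stronger guarantee on each prefix than on the whole sequence. This allows the adversary to use much shorter blocks.

\begin{theorem}\label{thm:unknownlower}
Consider a deterministic online algorithm for the maximum stretch that receives no information in advance. Let $f(\Delta)$ be its competitive ratio on job sequences with $\max_j p_j/\min_j p_j\le\Delta$. Then
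\[
f(\Delta)>\frac{\Delta}{6\log_2\Delta}
\]
holds for infinitely many powers of two $\Delta$.
\end{theorem}

\begin{proof}
Assume that $f(2^i)\le2^i/(6i)$ holds for all $i\ge i_0\ge1$. The function $f$ is non-decreasing and at least $1$. Set $M=4\sqrt{i_0}\cdot f(2^{i_0})\ge4$. We use the block sequences of Section~\ref{sec:known} with $x_i=2^{-i}$ and $B=1$, and we let $L_i$ be the smallest multiple of $x_i$ that is at least $M/\sqrt{i}$. The processing times in $\J_i$ differ by a factor of at most $2^i$. By Eq.~\eqref{eq:optblocks}, we have
\[
\OPT(\J_i)\ \le\ T_i+1\ \le\ 1+\sum_{\nu=1}^{i}\left(\frac{M}{\sqrt{\nu}}+2^{-\nu}\right)\ \le\ 3M\sqrt{i}.
\]
For $i\ge i_0$, this yields
\[
f(2^i)\cdot\OPT(\J_i)\cdot x_{i-1}\ \le\ \frac{2^i}{6i}\cdot3M\sqrt{i}\cdot2^{1-i}=\frac{M}{\sqrt{i}}\ \le\ L_i.
\]
For $i<i_0$, the first bound in Eq.~\eqref{eq:optblocks} gives
\[
f(2^i)\cdot\OPT(\J_i)\cdot x_{i-1}\ \le\ 4f(2^{i_0})=\frac{M}{\sqrt{i_0}}\ \le\ L_i.
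\]
By Lemma~\ref{lem:blocks}, the algorithm holds no block, and $\ALG(\J_n)\ge2^n$ follows for every $n$. Hence $f(2^n)\ge2^n/(3M\sqrt{n})$. For sufficiently large $n$, this exceeds $2^n/(6n)$, a contradiction.
\end{proof}

The theorem cannot be strengthened to hold for all large $\Delta$ with a common starting point, since Corollary~\ref{cor:upper} allows us to tune an algorithm to any single value of $\Delta$. It shows that every guarantee of the form $O(\Delta^\gamma)$ with $\gamma<1$ requires advance information.

Our results determine the deterministic competitive ratios on a single machine up to constant factors. For randomized algorithms with a known range, the ratio lies between $\Omega(\sqrt\Delta/\log\Delta)$ and $O(\sqrt{\Delta/\log\Delta})$. We leave open whether randomization can gain the remaining factor, and how the bounds change on parallel machines.

\begin{thebibliography}{11}

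\bibitem{ABFGK17}
Anand, S., Bringmann, K., Friedrich, T., Garg, N., Kumar, A.: Minimizing maximum (weighted) flow-time on related and unrelated machines. Algorithmica \textbf{77}(2), 515--536 (2017)

\bibitem{BCM98}
Bender, M.A., Chakrabarti, S., Muthukrishnan, S.: Flow and stretch metrics for scheduling continuous job streams. In: Proceedings of the 9th ACM-SIAM Symposium on Discrete Algorithms (SODA), pp. 270--279 (1998)

\bibitem{BMR02}
Bender, M.A., Muthukrishnan, S., Rajaraman, R.: Improved algorithms for stretch scheduling. In: Proceedings of the 13th ACM-SIAM Symposium on Discrete Algorithms (SODA), pp. 762--771 (2002)

\bibitem{CIM12}
Chekuri, C., Im, S., Moseley, B.: Online scheduling to minimize maximum response time and maximum delay factor. Theory of Computing \textbf{8}, 165--195 (2012)

\bibitem{DSST16}
Dutot, P.F., Saule, E., Srivastav, A., Trystram, D.: Online non-preemptive scheduling to optimize max stretch on a single machine. In: Proceedings of the 22nd International Computing and Combinatorics Conference (COCOON) (2016)

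\bibitem{GLLR79}
Graham, R.L., Lawler, E.L., Lenstra, J.K., Rinnooy Kan, A.H.G.: Optimization and approximation in deterministic sequencing and scheduling: a survey. Annals of Discrete Mathematics \textbf{5}, 287--326 (1979)

\bibitem{Hor74}
Horn, W.A.: Some simple scheduling algorithms. Naval Research Logistics Quarterly \textbf{21}(1), 177--185 (1974)

\bibitem{LSV08}
Legrand, A., Su, A., Vivien, F.: Minimizing the stretch when scheduling flows of divisible requests. Journal of Scheduling \textbf{11}(5), 381--404 (2008)

\bibitem{Lin26}
Lindermayr, A.: Weighted flow time does not admit constant-competitive randomized algorithms. arXiv:2611.30319 (2026)

\bibitem{MRSG04}
Muthukrishnan, S., Rajaraman, R., Shaheen, A., Gehrke, J.E.: Online scheduling to minimize average stretch. SIAM Journal on Computing \textbf{34}(2), 433--452 (2004)

\bibitem{SS19}
Schwiegelshohn, C., Schwiegelshohn, U.: Maximizing online utilization with commitment. arXiv:1904.06150 (2019)

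\end{thebibliography}

\end{document}
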